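\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[centering,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Bzero}{\mathbf 0}

\begin{document}

\title{Extremal vertices and the topology of intervals in crystal posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersh and Lenart proved that the lower intervals of a highest weight crystal are homotopy equivalent to balls or spheres. First, we extend this to every interval having an extremal vertex as one of its endpoints, for all symmetrizable Kac--Moody algebras and all extremal weight crystals, and we identify the spherical intervals. An extremal vertex in the interior of the interval does not suffice. Second, we determine what can happen for arbitrary intervals: every finite simplicial complex occurs up to homotopy, already for simply laced Kac--Moody algebras. Every double suspension occurs for algebras of one fixed rank, and this is false for single suspensions. Finally, the M\"obius function is shown to grow exponentially in each fixed irreducible finite type other than $A_1$, $A_2$, and possibly $A_3$, $B_2$.
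\end{abstract}

\maketitle

\section{Introduction}

The crystal of an integrable highest weight representation of a symmetrizable Kac--Moody algebra is a graded poset, whose cover relations $b\lessdot f_ib$ are given by the crystal operators. Its extremal vertices, those in the Weyl group orbit of the minimum $\hat0$, form a copy of a parabolic quotient of the weak Bruhat order. By a theorem of Bj\"orner, each open interval of the weak order is homotopy equivalent to a ball or a sphere; see \cite[Section~3.2]{BB}. This paper is about how much of that theorem survives in the whole crystal.

Hersh and Lenart \cite[Theorem~6.6]{HL} showed that it survives for the lower intervals $(\hat0,v)$, and in finite type for the upper intervals $(u,\hat1)$. They also showed that the M\"obius function of a general interval is unbounded, using products of one interval in types $A_n$ with $n\to\infty$. Lynch \cite{Ly} later proved, in the classical types, that the M\"obius function is $0$ or $\pm1$ on any interval whose relations all follow from those of Stembridge and Sternberg. Defant and Williams \cite{DW} classified the type $A$ crystals that are lattices. We are not aware of other work on the homotopy types of general intervals.

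Our positive result, Theorem~\ref{main}, replaces $\hat0$ and $\hat1$ by an arbitrary extremal vertex, at either end of the interval and in any type. For the weak order such an extension is automatic, because an interval can be translated to the identity. Crystals have no such translation, and a downward path from $v$ could miss the bottom of the interval. We prove that the adapted strings do not miss it, using a monotonicity property derived from Kashiwara's global bases. With this in hand, we follow the argument of \cite{HL}, and rely on their theorem on the fibers of the key map. Example~\ref{inside} shows that it is not enough for the interval to contain an extremal vertex.

For arbitrary intervals, we show in Theorem~\ref{universal} that there is no topological restriction at all: every finite simplicial complex is homotopy equivalent to an open interval in a simply laced highest weight crystal. In particular, all finitely presented groups occur as fundamental groups, and torsion of every order occurs in homology. The rank of the algebra has to grow in this statement. Theorem~\ref{bounded} says that two suspensions, and no fewer, remove this dependence on the rank.

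These constructions use algebras of indefinite type, and we do not know whether all homotopy types occur in finite type. We do show, in Theorem~\ref{growth}, that large M\"obius values do not need large rank. The M\"obius function grows exponentially for each fixed connected Dynkin diagram, with at most six exceptions; this includes $A_4$, $B_3$, $C_3$, $D_4$ and $G_2$.

Section~\ref{background} collects the background. Sections~\ref{monosec} and~\ref{mainsec} prove the positive result. Section~\ref{modelsec} sets up an elementary model for intervals. This model is the only input from crystal theory in Sections~\ref{univsec}--\ref{growthsec}, which contain the remaining theorems.

\section{Setup and background}\label{background}

\subsection{Crystals and extremal vertices}
Let $\g$ be a symmetrizable Kac--Moody algebra with finite set of colors $I$, Cartan matrix $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, fundamental weights $\omega_i$, and Weyl group $W$. Its rank is $|I|$. For weights, $\nu\ge\nu'$ means that $\nu-\nu'$ is a sum of simple roots. We use Kashiwara's functions $\varepsilon_i,\varphi_i$ and his tensor product rule: $f_i$ acts on the first factor of $b\otimes b'$ exactly when $\varphi_i(b)>\varepsilon_i(b')$, and
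\begin{equation}\label{eps}
\varepsilon_i(b\otimes b')=\varepsilon_i(b)+\max\{0,\ \varepsilon_i(b')-\varphi_i(b)\}.
\end{equation}

For any integral weight $\nu$, let $B(\nu)$ be the crystal of the extremal weight module $V(\nu)$, with distinguished vertex $u_\nu$. If $\nu$ is dominant, this is the highest weight crystal and $u_\nu=\hat0$. We order $B(\nu)$ by $b\lessdot f_ib$, and call the vertices in the $W$-orbit of $u_\nu$ \emph{extremal}. An extremal vertex lies at an end of each of its $i$-strings. We need the following facts from \cite{K94}; see also \cite[Sections~2.4 and~2.6]{K05}.

\begin{enumerate}
\item[(E1)] If $u\in B(\nu)$ is extremal of weight $\nu'$, there is an isomorphism $B(\nu')\to B(\nu)$ sending $u_{\nu'}$ to $u$. Reversing the arrows of $B(\nu)$ gives $B(-\nu)$.
\item[(E2)] $B(\nu)$ is a subcrystal of $B(\infty)\otimes T_\nu\otimes B(-\infty)$, with $u_\nu=u_\infty\otimes t_\nu\otimes u_{-\infty}$. Here $f_iu_{-\infty}=\Bzero$ for all $i$, the vertex $u_{-\infty}$ has weight $0$, and all other vertices of $B(-\infty)$ have weight $>0$.
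\item[(E3)] If the parabolic subgroup $W_J$ is finite, each component of $B(\nu)$ under the colors in $J$ is a highest weight crystal of type $J$.
\end{enumerate}

\subsection{The key}
Put $e_i^{\max}b=e_i^{\varepsilon_i(b)}b$. For a reduced word $y=s_{i_1}\cdots s_{i_l}$, let
\[E_y=e_{i_l}^{\max}\circ\cdots\circ e_{i_1}^{\max}.\]
The corresponding path from $b$ down to $E_yb$ is called an \emph{adapted string}. On $B(\nu)$ and on $B(\infty)$, the map $E_y$ depends only on $y$, because both sides of a braid relation send a vertex to the highest weight vertex of its rank two component.

The \emph{key} $\kappa(b)$ of a vertex of $B(\infty)$, or of a highest weight crystal, is the least $y$ in the strong Bruhat order such that $E_yb$ is the highest weight vertex. It has the following standard properties; see \cite{K93,Li} and \cite[Section~2.6]{HL}.
\begin{enumerate}
\item[(K1)] If $f_ib\ne\Bzero$, then either $\kappa(f_ib)=\kappa(b)$, or else $\varepsilon_i(b)=0$ and $\kappa(f_ib)=s_i\kappa(b)>\kappa(b)$. So $\kappa$ is a poset map to the left weak order $\le_L$.
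\item[(K2)] If $s_i\kappa(b)<\kappa(b)$, then $\kappa(e_i^{\max}b)=s_i\kappa(b)$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~5.1]{HL}}]\label{fiber}
In a finite type crystal of regular highest weight, the set of vertices whose key is the longest element of the Weyl group has a least element.
\end{theorem}

\subsection{Global bases}
The module $V(\nu)$ has a lower global basis $\{G(b)\}$ indexed by $B(\nu)$. We use one property of such bases, due to Kashiwara.

\begin{theorem}[{\cite[Section~2.8]{K05}}]\label{global}
Let $M$ be an integrable $U_q(\g)$-module with a global basis. Suppose that $\{G(b):b\in S\}$ spans a $U_q^+(\g)$-submodule $N$. Then $e_iS\subseteq S\cup\{\Bzero\}$ for all $i$. Moreover, $U_q(\g)N=U_q^-(\g)N$ is spanned by the $G(b)$ with $b$ obtained from an element of $S$ by a sequence of crystal operators $f_i$.
\end{theorem}

\subsection{Poset topology}
We write $\Delta(u,v)$ for the order complex of the open interval $(u,v)$; its reduced Euler characteristic is the M\"obius function $\mu(u,v)$. The empty complex is $S^{-1}$, and $\Sigma$ denotes suspension.

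If a poset map $\phi:X\to X$ is idempotent and satisfies $\phi(x)\le x$, then $X\simeq\phi(X)$. In this case we say that $\phi$ \emph{retracts} $X$ onto its image. By Quillen's fiber lemma \cite{Q}, a subposet $Y\subseteq X$ is homotopy equivalent to $X$ if all the sets $Y_{\le x}$, $x\in X$, are contractible, or if all the sets $Y_{\ge x}$ are.

Let $z\mapsto\bar z\ge z$ be a closure operator on a locally finite poset, and let $\bar\mu$ be the M\"obius function of the subposet of closed elements. For closed $x,y$ we have Rota's formula \cite{Ro}
\begin{equation}\label{rota}
\bar\mu(x,y)=\sum_{z\,:\,\bar z=y}\mu(x,z).
\end{equation}

\section{A monotonicity property of adapted strings}\label{monosec}

The maps $E_y$ need not preserve the crystal order. They do, however, respect it at the level of weights. In finite type this can be read as a nesting property of Mirkovi\'c--Vilonen polytopes, cf.\ \cite{Eh,Ka}. The proof below works in all types.

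\begin{lemma}\label{mono}
If $b'\le b$ in $B(\nu)$, then $\wt(E_yb')\ge\wt(E_yb)$ for every $y\in W$.
\end{lemma}

\begin{proof}
Call $S\subseteq B(\nu)$ \emph{stable} if $\{G(b):b\in S\}$ spans a $U_q^+(\g)$-submodule $N$. By Theorem~\ref{global}, a stable set is an order ideal. Hence $S'=(e_i^{\max})^{-1}(S)$ is the union of the $i$-strings that meet $S$.

Apply Theorem~\ref{global} to the rank one subalgebra of color $i$. It shows that $\{G(b):b\in S'\}$ spans the submodule generated by $N$ under this subalgebra, and that this submodule is obtained from $N$ by applying powers of the $i$th negative Chevalley generator. That generator commutes with the positive generators of all other colors. So $S'$ is again stable. By induction, $E_y^{-1}(S)$ is stable for every $y$.

Now take the stable set $S=\{c:\wt(c)\ge\wt(E_yb)\}$. The order ideal $E_y^{-1}(S)$ contains $b$, so it contains $b'$.
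\end{proof}

Fix an extremal vertex $u$. By (E1) we may assume that $u=u_\nu$. By (E2), each $b\ge u$ has the form
\[b=\pi(b)\otimes t_\nu\otimes u_{-\infty},\qquad \pi(b)\in B(\infty),\]
and $\pi(f_ib)=f_i\pi(b)$ whenever $f_ib\neq\Bzero$. We define the \emph{key of $b$ relative to $u$} by $\kappa_u(b)=\kappa(\pi(b))$. This is a poset map to the left weak order, and $\kappa_u(b)=1$ only for $b=u$.

\begin{theorem}\label{strings}
If $u$ is extremal and $b\ge u$, then $E_{\kappa_u(b)}\,b=u$.
\end{theorem}

\begin{proof}
We use induction on the rank of $[u,b]$. Let $b=f_ib'$ with $b'\ge u$, and put $y=\kappa_u(b')$, so that $E_yb'=u$.

Suppose that $\kappa_u(b)\ne y$. By (K1), $\kappa_u(b)=s_iy>y$ and $\varepsilon_i(\pi(b'))=0$. Since $f_i$ acts on the first factor of $b'$, formula \eqref{eps} gives $\varepsilon_i(b')=0$. Thus $E_{s_iy}b=E_yb'=u$.

Suppose that $\kappa_u(b)=y$. By \eqref{eps}, applying $e_j^{\max}$ to a tensor product always applies $e_j^{\max}$ to its first factor. Therefore
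\[E_yb=E_y\pi(b)\otimes t_\nu\otimes c=u_\infty\otimes t_\nu\otimes c\]
for some $c\in B(-\infty)$. Lemma~\ref{mono} gives $\nu+\wt(c)\le\wt(E_yb')=\nu$. Hence $c=u_{-\infty}$, and $E_yb=u$.
\end{proof}

\begin{corollary}\label{lift}
If $b\ge u$ and $x\le_L\kappa_u(b)$, there is $c\in[u,b]$ with $\kappa_u(c)=x$ and $E_xc=u$.
\end{corollary}

\begin{proof}
Write $\kappa_u(b)=yx$ with lengths adding, and let $c=E_yb\le b$. Then $E_xc=E_{yx}b=u$, so $c\ge u$. Also $\pi(c)=E_y\pi(b)$, which has key $x$ by (K2).
\end{proof}

\section{Homotopy type and M\"obius function for intervals with an extremal endpoint}\label{mainsec}

Let $u$ be extremal. Call a nonempty set $J\subseteq I$ \emph{admissible} for $u$ if $W_J$ is finite and $f_ju\ne\Bzero$ for all $j\in J$. In this case $e_ju=\Bzero$ for $j\in J$. By (E3), the $J$-component of $u$ is then a finite type crystal of regular highest weight, with highest weight vertex $u$. Let $z_J(u)$ be the vertex of this component given by Theorem~\ref{fiber}. For instance, $z_{\{j\}}(u)=f_ju$.

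\begin{theorem}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra, let $\nu$ be any integral weight, and let $u<v$ in $B(\nu)$.
\begin{enumerate}
\item[(1)] Suppose that $u$ is extremal. If $v=z_J(u)$ for an admissible $J$, then $\Delta(u,v)\simeq S^{|J|-2}$ and $\mu(u,v)=(-1)^{|J|}$. Otherwise $\Delta(u,v)$ is contractible and $\mu(u,v)=0$.
\item[(2)] If $v$ is extremal, the same holds with the arrows reversed and the roles of $u$ and $v$ exchanged.
\end{enumerate}
\end{theorem}

\begin{proof}
By (E1) it suffices to prove (1). Write $z_J=z_J(u)$, and let $w_\circ(J)$ be the longest element of $W_J$. On the $J$-component of $u$, for $J$ admissible, the injective map $\pi$ commutes with $e_j$ for $j\in J$. So $\kappa_u$ restricts to the key of that component. In particular $\kappa_u(z_J)=w_\circ(J)$.

For $b>u$, let $J(b)$ be the set of right descents of $\kappa_u(b)$. This set is nonempty and weakly increases with $b$. For each $J\subseteq J(b)$, the group $W_J$ is finite and $w_\circ(J)\le_L\kappa_u(b)$, by \cite[Lemma~3.2.3]{BB}. Corollary~\ref{lift} with $x=s_j$ shows that $f_ju\ne\Bzero$ for $j\in J(b)$. So $J(b)$ is admissible. We claim that, for admissible $J$,
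\begin{equation}\label{galois}
z_J\le b\iff J\subseteq J(b).
\end{equation}
The forward implication holds because $J(z_J)=J$. Conversely, if $J\subseteq J(b)$, then Corollary~\ref{lift} with $x=w_\circ(J)$ gives a vertex $c\le b$ that lies in the $J$-component of $u$ and has key $w_\circ(J)$. Hence $z_J\le c\le b$.

By \eqref{galois}, the vertices $z_J$ are ordered by inclusion of the sets $J$, and $b\mapsto z_{J(b)}$ retracts $(u,v)$ onto
\[\{z_J:\ \emptyset\ne J\subseteq J(v),\ z_J\ne v\}.\]
If $v=z_{J(v)}$, this is the proper part of a Boolean lattice of rank $|J(v)|$, whose order complex is $S^{|J(v)|-2}$. Otherwise it has the greatest element $z_{J(v)}$, so it is contractible.
\end{proof}

The results of \cite{HL} on lower and upper intervals are the cases where $\nu$ is dominant and $u=\hat0$, or $\g$ has finite type and $v=\hat1$.

\section{A model for arbitrary intervals}\label{modelsec}

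The following model is a tensor product of Kashiwara's elementary crystals \cite{K93}, written in coordinates as in \cite{NZ}, with the origin shifted.

\begin{definition}
A \emph{word model} consists of a word $i_1\cdots i_m$ in the colors, together with an integer \emph{offset} for each pair $p<p'$ of consecutive positions of the same color. For $x\in\ZZ^m$, the \emph{gap} of such a pair is
\[\gamma(p,p')=\text{offset}-x(p)-x(p')+\sum_{p<q<p'}|a_{i_pi_q}|\,x(q).\]
Assign heights to the positions of color $i$ so that $p'$ is higher than $p$ by $\gamma(p,p')$. The operator $f_i$ \emph{fires} the leftmost highest position $p$ of color $i$, meaning that it adds $1$ to $x(p)$. We order $\ZZ^m$ by $x\lessdot f_ix$, for the colors $i$ in the word.
\end{definition}

For example, a color with two positions fires the right one if its gap is positive, and the left one otherwise.

\begin{lemma}\label{realize}
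Every closed interval in a word model for $\g$ is isomorphic to an interval in a highest weight crystal of $\g$.
\end{lemma}

\begin{proof}
After changing the offsets, we may assume that the interval is $[0,\xi]$. Let $T$ exceed all $\xi(p)$ and the absolute values of all offsets. Working from right to left, choose integers
\[N_p\ge 2T+\sum_{q>p}|a_{i_pi_q}|(N_q+T).\]
Put $M_p=T$ if $p$ is the first position of its color. For consecutive positions $p<p'$ of one color, put
\[M_{p'}=\text{offset}+N_p-\sum_{p<q<p'}|a_{i_pi_q}|N_q\ \ge\ T.\]
For $0\le x(p)\le\xi(p)$, let $b_p=f_{i_p}^{N_p+x(p)}\hat0$ in $B((M_p+N_p)\omega_{i_p})$, and let $b(x)=b_m\otimes\cdots\otimes b_1$.

To apply $f_i$ to $b(x)$, form the walk that takes $\varphi_i(b_p)$ steps up and then $\varepsilon_i(b_p)$ steps down, for $p=1,\dots,m$. By the tensor product rule, $f_i$ acts on the factor in which the walk first attains its maximum. A position $p$ of color $i$ contributes $M_p-x(p)>0$ steps up and $N_p+x(p)$ steps down, forming a peak. A position $q$ of another color contributes $|a_{ii_q}|(N_q+x(q))$ steps up and none down. So consecutive peaks differ in height by the corresponding gap. By the choice of $N_p$, the walk stays below the last peak after leaving it. Thus $f_i$ acts on the factor prescribed by the word model.

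By weights, a chain from $b(0)$ to $b(\xi)$ uses only colors in the word, and no factor can pass its final value. Hence $[0,\xi]\cong[b(0),b(\xi)]$. The latter interval lies in one component of the tensor product, which is a highest weight crystal.
\end{proof}

Take an infinite word in which each color occurs infinitely often and adjacent letters differ, with all offsets zero. Then the same rule describes Kashiwara's embedding of $B(\infty)$, with $u_\infty\mapsto0$ \cite{K93,NZ}. Each highest weight crystal is an order ideal of $B(\infty)$. We use this to test the hypothesis of Theorem~\ref{main}.

\begin{example}\label{inside}
Let $I=\{1,2,3\}$, with $a_{21}=a_{23}=-2$, $a_{12}=a_{32}=-1$, and $a_{13}=a_{31}=0$. In $B(5\omega_3)$, the vertex $x=f_3^5f_2^{10}f_3^5\hat0$ is extremal. Let $u=e_2^3e_3^2x$ and $v=f_2^3f_1^2x$. We show that $\Delta(u,v)\simeq S^2\vee S^2$, although $u<x<v$.

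Use the word $3,2,3,1,2,1,3,2,1,3,\ldots$, and abbreviate $(5,7+l,3+b,a,r,0,0,\ldots)$ to $(a,b,l,r)$. Then $u=(0,0,0,0)$, $x=(0,2,3,0)$, and $v=(2,2,3,3)$. The steps available within $[u,v]$ are these:
\begin{itemize}
\item $f_1$ increases $a$, and requires $r\le a$;
\item $f_3$ increases $b$, and requires $l\ge b+2$;
\item $f_2$ increases $r$ if $l+r<2(a+b)-1$, and increases $l$ otherwise.
\end{itemize}
The involution $(a,b,l,r)\mapsto(2-b,2-a,3-r,3-l)$ reverses these steps. The only possible atoms are $f_1u$ and $f_2u$, and the only possible coatoms are their images.

Let $Z$ be the set of elements above both atoms and below both coatoms. Above $f_2u$ we have $l\ge1$ and $r\le\max\{0,2(a+b)-2\}$. Above $f_1u$, the inequality $l\ge1$ forces $r\ge1$. Combining this with the involution, every element of $Z$ has $a+b=2$, $a\ge1$, and $l,r\in\{1,2\}$. If $a=b=1$, the rules for $f_3$ and $f_1$ force $l=2$ and $r=1$. This leaves five candidates:
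\[(1,1,2,1),\qquad(2,0,2,1),\qquad(2,0,1,1)\lessdot(2,0,1,2)\lessdot(2,0,2,2).\]
The first is reached from $u$ by the color sequences $12223$ and $22132$, the second by $12221$ and $22112$, and the third by $1221$ and $2112$. The involution permutes the five candidates, so all of them lie in $Z$. Thus $Z$ has three contractible components.

The interval $(u,v)$ is the union of the two cones above its atoms. Their intersection is in turn the union of two cones, below the coatoms, which meet in $Z$. Hence $\Delta(u,v)\simeq\Sigma^2Z\simeq S^2\vee S^2$.
\end{example}

\section{Every homotopy type occurs in a simply laced crystal}\label{univsec}

\begin{theorem}\label{universal}
For every finite simplicial complex $K$, there are a simply laced Kac--Moody algebra and vertices $u<v$ in one of its highest weight crystals with $\Delta(u,v)\simeq K$.
\end{theorem}

The construction uses one copy of Stembridge's relation $f_jf_c^2f_j=f_cf_j^2f_c$ \cite{St} for each vertex $j$ of $K$, with the color $c$ shared by all of them. The other colors restrict the ways of choosing one side of each relation.

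\begin{proof}
The empty complex comes from a cover relation. Otherwise we may assume that $K$ is not a simplex, by replacing a simplex with a path of two edges. Let $V$ be the vertex set of $K$, and let $\mathcal N$ be its set of minimal nonfaces. Then $|V|\ge2$ and $\mathcal N\ne\emptyset$.

The colors are $V\sqcup\mathcal N\sqcup\{c,h,k\}$. In the Dynkin diagram, join each $j\in V$ to $c$, and join each $F\in\mathcal N$ to $h$ and to all $j\in F$. Also join $k$ to $h$ and to $c$. Use the word
\[k^-,\ h^L,\ k,\ c^-,\ (j^L)_{j\in V},\ c,\ k^+,\ (F^-)_{F\in\mathcal N},\ (j^R)_{j\in V},\ (F)_{F\in\mathcal N},\ h^R,\]
where superscripts distinguish positions of the same color. Let $u=0$. Let $v$ be $0$ at the positions marked $\pm$, be $2$ at $h^L$ and $c$, and be $1$ elsewhere. Choose the offsets so that the gaps on $[u,v]$ are
\begin{align*}
\gamma(j^L,j^R)&=x(c)-x(j^L)-x(j^R),\\
\gamma(c^-,c)&=\textstyle\sum_{j\in V}x(j^L)-x(c),\\
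\gamma(F^-,F)&=\textstyle\sum_{j\in F}x(j^R)-x(F),\\
\gamma(h^L,h^R)&=1-|\mathcal N|+\textstyle\sum_Fx(F)+x(k)-x(h^L)-x(h^R),\\
\gamma(k^-,k)&=x(h^L)-1-x(k),\\
\gamma(k,k^+)&=x(c)-1-x(k).
\end{align*}

Consider a saturated chain from $u$ to $v$. It never fires a position marked $\pm$. For each $j\in V$, the first gap allows only two orders of firing:
\[j^L,\,c,\,c,\,j^R\qquad\text{or}\qquad c,\,j^R,\,j^L,\,c.\]
Call $j$ \emph{early} in the first case. By the second gap, at least one vertex is early.

By the last two gaps, $k$ fires after both firings of $h^L$, and before the second firing of $c$. So $x(k)-x(h^L)$ is negative once $h^L$ has fired. The fourth gap then shows that $h^R$ fires before $h^L$ and after every $F$. By the third gap, each $F$ fires after some $j^R$ with $j\in F$. This $j^R$ precedes the second $c$, so $j$ is not early. We conclude that the early vertices form a nonempty face of $K$.

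Conversely, each nonempty face $\sigma$ is the set of early vertices of the chain
\[(j^L)_{j\in\sigma},\ c,\ (j^R,j^L)_{j\notin\sigma},\ (F)_{F\in\mathcal N},\ h^R,\ h^L,\ h^L,\ k,\ c,\ (j^R)_{j\in\sigma},\]
in which the first and last groups may be ordered arbitrarily.

In every chain, only positions $j^L$ fire before the first $c$, and only positions $j^R$ fire after the second. So the elements of $(u,v)$ with $x(c)=0$ are the vectors $x_\sigma$ obtained from $u$ by adding $1$ at $j^L$ for $j\in\sigma$. Those with $x(c)=2$ are the vectors $x^\tau$ obtained from $v$ by subtracting $1$ at $j^R$ for $j\in\tau$. Here $\sigma$ and $\tau$ range over the nonempty faces of $K$, and $x_\sigma\le x^\tau$ exactly when $\sigma\cup\tau$ is a face.

Let $Y=\{x\in(u,v):x(c)\le1\}$, and for $x\in Y$ put $\sigma(x)=\{j:x(j^L)=1,\ x(j^R)=0\}$. Along any chain, $\sigma(x)$ grows to the set of early vertices while $x(c)=0$, and equals that set while $x(c)=1$. So $x\mapsto x_{\sigma(x)}$ retracts $Y$ onto the face poset of $K$. The same map retracts $Y_{\le x^\tau}$ onto the face poset of the closed star of $\tau$, which is contractible. The fiber lemma gives $(u,v)\simeq Y\simeq K$, and Lemma~\ref{realize} completes the proof.
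\end{proof}

\section{Homotopy types in bounded rank}\label{boundsec}

\begin{theorem}\label{bounded}\leavevmode
\begin{enumerate}
\item[(1)] For every finite simplicial complex $K$, there are a symmetric Kac--Moody algebra of rank $64$ and vertices $u<v$ in one of its highest weight crystals with $\Delta(u,v)\simeq\Sigma^2K$.
\item[(2)] For any algebra of rank $r$, the first Betti number of $\Delta(u,v)$ is at most $(r-1)^2$. So the suspensions of finite sets of points do not all occur in bounded rank.
\end{enumerate}
\end{theorem}

We have not tried to minimize the number $64$. The proof reuses a bounded set of colors to carry out arbitrarily many optional additions modulo a prime.

\begin{lemma}\label{machine}
Let $p$ be a prime, and let $w_1,\dots,w_n$ be nonzero residues modulo $p$. There are a word model for a symmetric Cartan matrix of size $64$, and vectors $c(j,s)$ in it, for $0\le j\le n$ and $s\in\ZZ/p$, such that:
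\begin{enumerate}
\item[(a)] $c(j-1,s)\le c(j,s')$ if and only if $s'-s\in\{0,w_j\}$;
\item[(b)] each saturated chain from a vector $c(0,\cdot)$ to a vector $c(n,\cdot)$ passes through exactly one $c(j,\cdot)$ for each $j$, in increasing order of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g\in\{1,\dots,p-1\}$ so that $\theta=-g$ is a primitive root modulo $p$. Choose positive integers $t_1<\dots<t_n$, no two consecutive, with $-\theta^{-t_j}\equiv w_j$.

\emph{The word.} For each integer $t$ we introduce a \emph{tick} $T_t$ and seven \emph{gadgets} $y_t,z_t,b_t,d_t,F_t,h_t,k_t$. The color of each of these is its letter together with $t$ modulo $8$, so there are $64$ colors. Concatenate, for $-20\le t\le t_n+20$, the blocks
\[T_t,\ k_t^-,\ h_t^L,\ k_t,\ y_t^L,\ k_t^+,\ z_{t-1},\ b_t,\ d_t,\ F_{t-2}^-,\ y_{t-1}^R,\ F_{t-2},\ h_{t-2}^R.\]
The gadgets cut off at the two ends will never fire. Each gadget of index $t$ \emph{opens} at $T_t$. The gadgets $y_t,b_t,d_t$ \emph{close} at $T_{t+2}$, and the other four close at $T_{t+3}$. Immediately after the closing tick of each gadget, insert a \emph{dummy} position of the gadget's color.

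The values $|a_{ij}|=|a_{ji}|$ for $i\ne j$ are zero except for the following:
\begin{itemize}
\item $g$ for the pair $\{y_t,z_{t-1}\}$, and $p$ for $\{y_t,d_t\}$;
\item $1$ for $\{y_t,z_t\}$, $\{y_t,b_t\}$, $\{y_{t+1},F_t\}$, $\{F_t,h_t\}$, $\{h_t,k_t\}$ and $\{k_t,y_t\}$;
\item $M$ between a gadget and its opening and closing ticks;
\item $M'$ between consecutive ticks.
\end{itemize}
Each coordinate will stay between $0$ and a \emph{quota}. The quota is $0$ for dummies and positions marked $\pm$. It is $p-1$ for $z_t$, is $g+1$ for $d_t$, and is $2$ for $h_t^L$. It is $0$ for $b_t$ unless $t$ is one of the $t_j$. All other quotas are $1$. We take $M$ even and sufficiently large in terms of these data, and then $M'$ even and sufficiently large in terms of $M$.

Put $C=(g+1)p$ and $S_t=g\,x(z_{t-1})+x(z_t)+x(b_t)+p\,x(d_t)$. Choose the offsets within gadgets so that
\begin{align*}
\gamma(y_t^L,y_t^R)&=S_t-C+1-x(y_t^L)-x(y_t^R),\\
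\gamma(F_t^-,F_t)&=x(y_{t+1}^R)-x(F_t),\\
\gamma(h_t^L,h_t^R)&=x(F_t)+x(k_t)-x(h_t^L)-x(h_t^R),\\
\gamma(k_t^-,k_t)&=x(h_t^L)-1-x(k_t),\\
\gamma(k_t,k_t^+)&=x(y_t^L)-x(k_t).
\end{align*}
Give each gap involving a dummy the offset $-M/2$, and each gap between ticks the offset $-3M'/2$.

\emph{The schedule.} The gap $\gamma(T_{t-8},T_t)$ is positive if both $T_{t-7}$ and $T_{t-1}$ have fired, and negative otherwise. So if the fired ticks form an initial segment, the next tick can fire, and no other tick can fire within its quota. A gap involving a dummy contains just one tick adjacent to its color. It is very negative before that tick fires and very positive afterwards. It follows that a gadget can fire only between the firings of its opening and closing ticks. During that period it is governed by the gaps displayed above; in particular, $z_t,b_t,d_t$ fire freely.

\emph{Checkpoints.} For $0\le t\le t_n+1$, a \emph{checkpoint at time $t$} is a vector within the quotas such that:
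\begin{itemize}
\item the ticks up to $T_{t+1}$, all gadgets closed by them, the gadgets $F_{t-1},h_{t-1},k_{t-1}$, and the position $y_t^R$ are at their quotas;
\item the coordinates at $z_{t-1},z_t,b_t,d_t$ satisfy $S_t=C$;
\item all other coordinates are zero.
\end{itemize}
Distinct checkpoints at the same time are incomparable, since they have the same value of $S_t$.

Consider a saturated chain between checkpoints at times $t'<t''$, and let $t'\le t<t''$. As in the proof of Theorem~\ref{universal}, the last four displayed gaps force the firing order
\begin{equation}\label{order}
y_{t+1}^R,\ F_t,\ h_t^R,\ h_t^L,\ h_t^L,\ k_t,\ y_t^L.
\end{equation}
Since $y_{t+1}$ opens at $T_{t+1}$ and $y_t$ closes at $T_{t+2}$, all of \eqref{order} happens between these two ticks. In particular $y_t^R$ always precedes $y_t^L$. Firing $y_t^R$ then requires $S_t\ge C$, and firing $y_t^L$ requires $S_t\le C$. As $S_t$ never decreases, it equals $C$ between these firings, and none of its four variables can change there. The same holds for $y_{t'}$ and $y_{t''}$ at the two ends of the chain.

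So the chain is at a checkpoint just after each tick. By \eqref{order}, the periods in which $S_t$ and $S_{t+1}$ are fixed overlap. Hence the checkpoints at times $t$ and $t+1$ agree at $z_t$.

Conversely, checkpoints at times $t$ and $t+1$ that agree at $z_t$ are comparable. Indeed, fire $z_{t+1},b_{t+1},d_{t+1}$ up to their required values, then fire \eqref{order}, then bring $z_{t-1},b_t,d_t$ to their quotas, and finally fire $T_{t+2}$.

Given the other three variables, $S_t=C$ can be solved for $x(d_t)$ within its quota exactly when $x(z_t)\equiv\theta\,x(z_{t-1})-x(b_t)$. In terms of the residues $s_t=\theta^{-t}x(z_t)$, this says that $s_t=s_{t-1}-\theta^{-t}x(b_t)$. So $s_t-s_{t-1}$ is a free choice of $0$ or $w_j$ when $t=t_j$, and is $0$ at all other times. At those other times, a checkpoint is determined by $s_t$. Let $c(0,s)$ be the checkpoint with residue $s$ at time $0$, and for $j\ge1$ let $c(j,s)$ be the one at time $t_j+1$. Then (a) and (b) hold.
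\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
(1) Add two incomparable elements below the face poset of $K$, and two above it. Then insert a new element into each cover relation, which does not change the homotopy type. This gives a poset $P\simeq\Sigma^2K$. Let $\hat P=P\cup\{\hat0,\hat1\}$. By construction, no two elements of $\hat P$ have two common upper covers.

List the cover relations of $\hat P$ as $a_j\lessdot a_j'$, $1\le j\le n$, sorted by $a_j$ according to a linear extension. We use the usual encoding of linear equations as a subset sum. Assign distinct powers $\Pi(a)$ of $2n+3$ to the elements $a\in\hat P$. Apply Lemma~\ref{machine} with $w_j=\Pi(a_j')-\Pi(a_j)$ and a sufficiently large prime $p$. A subset of the $w_j$ sums to $\Pi(\hat1)-\Pi(\hat0)$ exactly when the corresponding edges form a unit flow from $\hat0$ to $\hat1$, that is, a maximal chain of $\hat P$.

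Let $j(a)$ be the number of covers listed before those starting at $a$, with $j(\hat1)=n$. Put $a^*=c(j(a),\Pi(a))$, and call these vectors \emph{starred}. By the lemma, the starred vectors on any maximal chain of $[\hat0^*,\hat1^*]$ form a maximal chain of $\hat P$, and all maximal chains of $\hat P$ arise. In particular, $a\mapsto a^*$ is an order embedding.

For an unstarred $x\in[\hat0^*,\hat1^*]$, let $A(x)$ be the set of $a$ such that $a^*$ is the last starred vector before $x$ on some maximal chain. Define $A'(x)$ likewise, using the first starred vector after $x$. Splicing chains at $x$ shows that each element of $A'(x)$ covers each element of $A(x)$. So at least one of these two sets is a singleton.

Within $[\hat0^*,\hat1^*]$, let $u$ be a maximal common lower bound of the two starred atoms. Let $v$ be a minimal common upper bound of the two starred coatoms. Then $(u,v)$ contains $P^*=\{a^*:a\in P\}$. Let $x\in(u,v)$ be unstarred. If $\hat0\in A(x)$, then $A'(x)$ is a single atom, by the maximality of $u$. Dually, if $\hat1\in A'(x)$, then $A(x)$ is a single coatom. So in all cases, $A(x)$ or $A'(x)$ consists of a single element of $P$.

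Let $Y$ consist of $P^*$ and those unstarred $x\in(u,v)$ for which $A(x)$ is a single element of $P$. Sending each element of $Y$ to the greatest starred vector weakly below it retracts $Y$ onto $P^*$.

If $x\in(u,v)\setminus Y$, then $A'(x)=\{a\}$ with $a\in P$. We claim that $a^*$ is the least element of $Y_{\ge x}$. Given $y\in Y_{\ge x}$, a maximal chain through $x$ and $y$ passes through $a^*$. If $y<a^*$, then $y$ is unstarred and $A(x)\subseteq A(y)$, which puts $x$ in $Y$, a contradiction. This proves the claim. The fiber lemma now gives $(u,v)\simeq Y\simeq P\simeq\Sigma^2K$, and we apply Lemma~\ref{realize}.

(2) A nonempty open interval $(u,v)$ is the union of at most $r$ contractible order filters, one above each atom. Add these one at a time. Each meets the union of the previous ones in an order filter. Every component of such a filter contains a coatom, so there are at most $r$ components. By the Mayer--Vietoris sequence, each filter after the first raises the first Betti number by at most $r-1$.
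\end{proof}

\section{Exponential growth of the M\"obius function in a fixed type}\label{growthsec}

\begin{theorem}\label{growth}
Let $\g$ have a connected Dynkin diagram other than $A_1$, $A_2$, $A_3$, $B_2$, $A_1^{(1)}$, $A_2^{(1)}$. There is $\theta>1$ such that, for infinitely many $\ell$, some highest weight crystal of $\g$ has an interval $[u,v]$ of rank $\ell$ with $|\mu(u,v)|\ge\theta^\ell$.
\end{theorem}

We compare a word model with an affine semigroup. The M\"obius function of the latter is read off from the reciprocal of its Hilbert series, as in \cite{PRS}.

\begin{lemma}\label{series}
Let $A$ and $C$ be disjoint sets of colors, with no two colors of $A$ adjacent. Suppose that
\[H(t)=\sum_{(n_c)\in\ZZ_{\ge0}^C}\ \prod_{a\in A}\Bigl(1+\sum_{c\in C}|a_{ac}|\,n_c\Bigr)\,t^{\sum_c n_c}\]
has a zero with $|t|<1$. Then the conclusion of Theorem~\ref{growth} holds for $\g$.
\end{lemma}

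\begin{proof}
Use the word $(a^L)_{a\in A},\,(c)_{c\in C},\,(a^R)_{a\in A}$ with zero offsets. Its gaps are
\[\gamma_a=\sum_{c\in C}|a_{ac}|\,x(c)-x(a^L)-x(a^R).\]
Let $U(x)\ge x$ be obtained by firing each $a^R$ until $\gamma_a\le0$. Thus $U$ replaces $x(a^R)$ by the larger of $x(a^R)$ and $\sum_c|a_{ac}|x(c)-x(a^L)$.

The map $U$ is a closure operator. To see that it preserves the order, let $x\lessdot x'$. If this cover fires some $a^R$, then $U(x')=U(x)$. Otherwise the same position can be fired at $U(x)$, giving a vector $x''$ with $U(x)<x''\le U(x'')=U(x')$.

Negating $x$ and exchanging each $a^L$ with $a^R$ reverses the order and negates the gaps. Conjugating $U$ by this involution gives a dual closure operator, which maps $\{x:\text{all }\gamma_a\le0\}$ onto the group $\Lambda=\{x:\text{all }\gamma_a=0\}$. On $\Lambda$ the order is coordinatewise comparison, because any nonnegative difference can be fired from left to right.

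Let $\mu_\Lambda$ be the M\"obius function of $\Lambda$, and put $|y|=\sum_cy(c)$. Since $H(t)=\sum t^{|y|}$, summed over $y\ge0$ in $\Lambda$, we have
\[\sum_{y\ge0}\mu_\Lambda(0,y)\,t^{|y|}=1/H(t).\]
This series has radius of convergence less than $1$. Applying \eqref{rota} and its dual, we write $\mu_\Lambda(0,y)$ as a sum of values $\mu(x,z)$ of the word model, over distinct pairs with $0\le x\le z\le y$. So the coefficient of $t^n$ in $1/H(t)$ is a sum of polynomially many M\"obius values of intervals of rank $O(n)$. For infinitely many $n$, one of these values is therefore exponentially large in $n$. Their ranks are unbounded, since intervals of bounded rank have bounded size. Lemma~\ref{realize} transfers these intervals to crystals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Suppose that $m=\sum_{j\ne i}|a_{ij}|\ge3$ for some $i$. Take $A=\{i\}$, and let $C$ be the set of neighbors of $i$. Then
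\[H(t)=\frac{1+(m-1)t}{(1-t)^{|C|+1}}.\]

Otherwise the diagram is a path or a cycle. It has at least three nodes, since $A_1$, $A_2$, $B_2$ and $A_1^{(1)}$ are excluded. If some $a_{ij}=-2$, then $i$ is a leaf, and $j$ has a second neighbor $k$. Take $A=\{i,k\}$ and $C=\{j\}$. According to whether $a_{kj}$ is $-1$ or $-2$, we get
\[H(t)=\frac{1+3t}{(1-t)^3}\qquad\text{or}\qquad H(t)=\frac{1+6t+t^2}{(1-t)^3}.\]

In the remaining case the diagram is simply laced. As $A_3$ and $A_2^{(1)}$ are excluded, it has four consecutive nodes $1,2,3,4$. Take $A=\{1,3\}$ and $C=\{2,4\}$. According to whether $1$ and $4$ are nonadjacent or adjacent, we get
\[H(t)=\frac{1+2t}{(1-t)^4}\qquad\text{or}\qquad H(t)=\frac{1+4t+t^2}{(1-t)^4}.\]
Each of these series vanishes at a point of $(-1,0)$, so Lemma~\ref{series} applies.
\end{proof}

Crystals of types $A_1$ and $A_2$ are lattices (see \cite{DW}) in which each element has at most two upper covers, so there $|\mu|\le1$. We do not know whether the M\"obius function is bounded in the other four excluded types.

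\end{document}
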